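\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\CBE}{\mathsf{CBE}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
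\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\uh}{\upharpoonright}

\title{The exact strength of Ramsey-like theorems\\ for separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite pattern $p$, the statement $\RT^2_2(p)$ provides, for every 2-coloring of pairs, an infinite set in which $p$ does not occur. Le Hou\'erou and Patey showed that it implies Ramsey's theorem for pairs in $\omega$-models exactly when $p$ is a separable permutation. We prove that this characterization holds over $\RCA_0$, and that it also holds for the stable versions of the statements. We then determine when one application suffices: Ramsey's theorem for pairs is computably reducible to $\RT^2_2(p)$ exactly when the color of each pair in $p$ depends only on its smaller element. This answers two questions of Le Hou\'erou and Patey.
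\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs ($\RT^2_2$) asserts that every 2-coloring of the pairs of integers is constant on the pairs of some infinite set. A natural way to weaken it is to ask only that one prescribed finite configuration be absent from the infinite set. The Erd\H{o}s-Moser theorem is of this kind, and is strictly weaker than $\RT^2_2$. Other such weakenings turn out to lose no strength at all.

Patey~\cite{P22} proposed to classify these \emph{Ramsey-like theorems} by the shape of the forbidden configuration. Cervelle, Gaudelier and Patey~\cite{CGP} studied configurations on three points, and Mimouni and Patey~\cite{MP} found which statements preserve hyperimmunities. Le Hou\'erou and Patey~\cite{LP} then proved that, in standard models, the configurations whose avoidance yields $\RT^2_2$ are the separable permutations. They asked whether the implication is provable in the base theory $\RCA_0$, and whether it can be obtained with a single application of the weaker statement.

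In this article we settle both questions. The implication is always provable in $\RCA_0$ (Main Theorem~\ref{main1}). A single application suffices only for a small and explicit family of permutations (Main Theorem~\ref{main2}).

\subsection{Reverse mathematics}

The theory $\RCA_0$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction as its main axioms; see~\cite{DM}. We write $\BSig_2$ and $\ISig_2$ for the bounding and induction schemes for $\Sigma^0_2$ formulas. An \emph{$\omega$-model} is a model of $\RCA_0$ whose integers are standard. A proof over $\omega$-models may use any amount of induction. This matters here, since $\RT^2_2$ does not imply $\ISig_2$~\cite{CSY}.

A problem $\mathsf P$ is \emph{computably reducible} to a problem $\mathsf Q$, written $\mathsf P \leq_c \mathsf Q$, if every $\mathsf P$-instance $X$ computes a $\mathsf Q$-instance, each solution of which, joined with $X$, computes a solution to $X$.

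\subsection{Patterns and permutations}

A \emph{coloring} is a function $f : [X]^2 \to 2$ with $X \subseteq \NN$ infinite. The notation $f(x,y)$ presupposes $x<y$. A set is a \emph{$c$-clique} if all its pairs have color $c$, and is \emph{homogeneous} if it is a $c$-clique for some $c<2$. Let
$$A_c(f) = \{ x \in X : f(x,y) = c \mbox{ for all sufficiently large } y \in X\}.$$
The coloring is \emph{stable} if $X = A_0(f) \cup A_1(f)$. It is \emph{transitive} if $f(x,y)=f(y,z)=c$ always implies $f(x,z)=c$. The restriction of $\RT^2_2$ to stable colorings is $\SRT^2_2$.

A \emph{pattern} is a function $p : [n]^2 \to 2$ with $n \geq 1$. A \emph{copy} of $p$ is a set $\{x_0 < \dots < x_{n-1}\}$ with $f(x_i,x_j) = p(i,j)$ for all $i<j$. A set containing no copy of $p$ \emph{$f$-avoids} $p$.

\begin{statement}
$\RT^2_2(p)$ says that every coloring $f$ has an infinite set which $f$-avoids $p$. Its restriction to stable colorings is $\SRT^2_2(p)$.
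\end{statement}

A permutation $\pi$ is identified with the pattern in which $i<j$ has color $0$ iff $\pi(i)<\pi(j)$. For instance, a copy of $120$ is a triple $a<b<c$ with $f(a,b)=0$ and $f(a,c)=f(b,c)=1$. Exchanging the colors gives $102$. The \emph{$c$-sum} of two patterns is obtained by placing the first before the second and giving color $c$ to all the pairs between them. The \emph{separable permutations}~\cite{BBL} are the patterns generated from a single point by $0$-sums and $1$-sums.

\begin{theorem}[Le Hou\'erou and Patey~\cite{LP}]\label{thm:lp}
$\RT^2_2(p)$ implies $\RT^2_2$ over $\omega$-models exactly when $p$ is a separable permutation.
\end{theorem}

Over $\RCA_0$, the implication was known for permutations of size at most~3 and their joins~\cite{CGP,MP}, and for all separable permutations if one adds the grouping principle to the base theory~\cite[Corollary 8.5]{LP}. The proof of Theorem~\ref{thm:lp} uses the fact that a coloring with no $1$-clique of some finite size has a computable infinite homogeneous set. Le Hou\'erou and Patey~\cite{LPb} later showed that this fact is equivalent to $\ISig_2$, so that a different argument is needed. Our first theorem removes every additional hypothesis.

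\begin{maintheorem}\label{main1}
For every pattern $p$, the following are equivalent:
\begin{enumerate}
\item[(1)] $p$ is a separable permutation;
\item[(2)] $\RCA_0 \vdash \RT^2_2(p) \to \RT^2_2$;
\item[(3)] $\RCA_0 \vdash \SRT^2_2(p) \to \SRT^2_2$.
\end{enumerate}
\end{maintheorem}

To our knowledge, the stable implication is new even over $\omega$-models. The characterization extends to any number of colors and to finite sets of patterns (Corollary~\ref{cor:colors}).

In standard models, two successive applications of $\RT^2_2(p)$ solve $\RT^2_2$ whenever $p$ is separable~\cite[Section 6]{LP}. Our second theorem tells when one is enough. Call $p$ \emph{min-homogeneous} if $p(a,b)=p(a,c)$ for all $a<b<c$. We leave out constant patterns, for which $\RT^2_2(p)$ is false.

\begin{maintheorem}\label{main2}
For every non-constant pattern $p$, the following are equivalent:
\begin{enumerate}
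\item[(1)] $p$ is min-homogeneous;
\item[(2)] $\RT^2_2 \leq_c \RT^2_2(p)$;
\item[(3)] $\SRT^2_2 \leq_c \RT^2_2(p)$.
\end{enumerate}
\end{maintheorem}

Thus \cite[Question 9.4]{LP} has a positive answer and \cite[Question 9.5]{LP} a negative one. The case $p=120$ also shows that $\RT^2_2$ is not computably reducible to the existence of an infinite set which is semi-hereditary for some color, that is, which avoids $120$ or avoids $102$. This was left open in~\cite{CGP}.

\subsection{Organization}

Sections~\ref{sec:cbe} to~\ref{sec:fractals} prove Main Theorem~\ref{main1}. In Section~\ref{sec:cbe}, we extract from $\SRT^2_2(p)$ a principle $\CBE$ which does not mention $p$. In Section~\ref{sec:scaffolds}, we use it to equip any stable coloring with a system of nested intervals, called a scaffold. Scaffolds take over the role of $\Sigma^0_2$-induction. With their help, we show that a stable coloring with no infinite homogeneous set has cliques of every size in both colors (Section~\ref{sec:cliques}), and then that it contains every separable permutation (Section~\ref{sec:fractals}).

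Sections~\ref{sec:measure} and~\ref{sec:reduction} prove Main Theorem~\ref{main2}, and can be read independently. The first contains a measure-theoretic argument based on the Fourier analysis of Boolean functions, and the second a forcing construction. Section~\ref{sec:questions} lists some remaining questions.

\subsection{Notation}

We write $E<F$ if every element of $E$ is below every element of $F$, and $|E|$ for the cardinality of $E$. Sets are identified with their characteristic functions, and $\mu$ is the uniform measure on $2^\NN$. A statement about colorings of $[\NN]^2$ applies to colorings of $[X]^2$ through the increasing enumeration of $X$.

When we work in $\RCA_0$, a \emph{class} is a definable collection of integers, which need not exist as a set. It has \emph{at most $k$ elements} if all its finite subsets do. Patterns and the dimension $d$ of Section~\ref{sec:fractals} are standard. All other integers may be non-standard. We freely use the following consequences of $\RCA_0$: primitive recursion, the finite Ramsey theorem, bounded $\Sigma^0_1$-comprehension (with a common bound on the witnesses), and the existence of an infinite subset of any unbounded $\Sigma^0_1$ class.

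Under $\BSig_2$, if $f$ is stable, then the elements of any finite set all reach their limits by a common stage. Consequently, every infinite subset of $A_c(f)$ contains an infinite $c$-clique.

\section{Separable permutations and enumerations}\label{sec:cbe}

The goal of this section is to isolate the one consequence of $\SRT^2_2(p)$ that the next three sections need. It is phrased with a notion from Patey~\cite{P18}.

\begin{definition}
A \emph{constant-bound enumeration} of a class $A$ is an infinite sequence of finite sets $E_0<E_1<\dots$, each of which meets $A$, and whose cardinalities have a common bound.
\end{definition}

\begin{statement}
$\CBE$ says that for every stable coloring $f$, one of $A_0(f)$ and $A_1(f)$ has a constant-bound enumeration.
\end{statement}

\begin{proposition}\label{prop:cbe}
If $p$ is separable, then $\RCA_0 \vdash \SRT^2_2(p) \to \CBE$.
\end{proposition}
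\begin{proof}
Let $f$ be a counter-example to $\CBE$, and let $H$ be an infinite set. We show by external induction on the separable permutation $q$ that every tail of $H$ contains a copy of $q$. For $q=p$, this refutes $\SRT^2_2(p)$.

The case of a single point is clear. Let $q$ be the $c$-sum of $q_0$ and $q_1$. In any tail of $H$, the induction hypothesis yields a sequence $E_0<E_1<\dots$ of copies of $q_0$. It is not a constant-bound enumeration of $A_{1-c}(f)$, so $E_n \subseteq A_c(f)$ for some $n$. As $E_n$ has standard size, all its elements have color $c$ with all sufficiently large integers. Adding to $E_n$ a sufficiently late copy of $q_1$ in $H$ gives a copy of $q$.
\end{proof}

We now derive two consequences of $\CBE$. The first one uses the same observation as \cite[Proposition 7.1]{LP}.

\begin{lemma}[$\RCA_0+\CBE$]\label{lem:sads}
Every stable transitive coloring has an infinite homogeneous set. Moreover, $\BSig_2$ holds.
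\end{lemma}
\begin{proof}
Let $f$ be stable and transitive. Let $<_f$ be the linear order such that, for $x<y$, $x<_f y$ iff $f(x,y)=0$. By symmetry, assume that $(E_n)$ is a constant-bound enumeration of $A_0(f)$. This class is closed downward under $<_f$, so it contains the $<_f$-least element $x_n$ of each $E_n$. We can therefore choose recursively a subsequence of $(x_n)$ in which consecutive terms have color $0$. By transitivity, it is a $0$-clique.

The first assertion implies the stable ascending descending sequence principle $\SADS$, which implies $\BSig_2$ over $\RCA_0$ by~\cite{HS,CLY}.
\end{proof}

The second consequence is a form of diagonal non-computability. Its proof adapts the effectively bi-immune set of Hirschfeldt et al.~\cite{HJKLS}.

\begin{lemma}[$\RCA_0+\CBE$]\label{lem:escape}
For every uniformly $\Sigma^0_1$ family of classes $(W_a)_{a \in \NN}$, there is a function $\gamma$ such that $\gamma(a,k) \notin W_a$ whenever $W_a$ has at most $k$ elements.
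\end{lemma}
\begin{proof}
We first show that for every partial function $\psi$ with a $\Sigma^0_1$ graph, there is a total function $\theta$ which agrees with $\psi$ nowhere.

Say that $e$ is \emph{active at stage $s$} if $e<s$ and $\psi(e)$ converges within $s$ steps to a code of a sequence of $e^2+2$ pairwise disjoint non-empty subsets of $(e,\infty)$, each of size at most $e$. At stage $s$, treat the active indices in increasing order. The index $e$ selects the first two of its sets which are disjoint from all the sets selected by smaller indices. This is possible, since the latter cover at most $\sum_{i<e} 2i \leq e^2$ points. For $x<s$, let $f(x,s)=1$ iff $x$ lies in the first set selected by some index at stage $s$.

For each $n$, the active indices below $n$ eventually stop changing, and so do their selections. Since $x$ can be selected only by indices below $x$, the coloring $f$ is stable. Each index which becomes active has one of its sets included in $A_1(f)$, and another in $A_0(f)$.

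Let $(E_n)$ be a constant-bound enumeration of some $A_c(f)$, with bound $b$. For $e \geq b$, let $\theta(e)$ code $\langle E_{e+1}, \dots, E_{e^2+e+2}\rangle$. If $\theta(e)=\psi(e)$, then $e$ becomes active, so one of these sets is included in $A_{1-c}(f)$, which is impossible. For $e<b$, let $\theta(e)$ exceed all the values of $\psi$ on $[0,b)$.

The rest is the usual argument (see \cite[Lemma 6.3]{LP}). For $i<k$, let $\psi(\langle a,k,i\rangle)$ be the $i$th entry of the $i$th element enumerated in $W_a$, provided that this element exists and codes a sequence of length $k$. Let $\gamma(a,k)$ code the sequence $(\theta(\langle a,k,i\rangle))_{i<k}$. It differs from each of the first $k$ elements enumerated in $W_a$.
\end{proof}

\section{Scaffolds for stable colorings}\label{sec:scaffolds}

Given a finite set $J$, each later integer $y$ induces a function $x \mapsto f(x,y)$ on $J$. In general, the number of such functions grows with $J$. We now pass to a subset having many intervals $J$ for which this number is bounded in terms of $\min J$ alone.

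\begin{definition}
A \emph{scaffold} for a coloring $f$ consists of an infinite subset $T$ of its underlying set, a sequence $(J_t)_{t \in T}$ of finite or infinite intervals of $T$ with $\min J_t = t$, and a function $h$, such that for every $t \in T$:
\begin{enumerate}
\item[(S1)] if $t' \in J_t$, then $J_{t'} \subseteq J_t$;
\item[(S2)] if $x \in T$, $x<t$ and $y \in J_t$, then $f(x,y)=f(x,t)$;
\item[(S3)] $T \cap [t,\infty)$ is a union $J_{t_0} \cup \dots \cup J_{t_n}$, where $t_0=t$, $J_{t_0}<\dots<J_{t_n}$ and $n<h(t)$.
\end{enumerate}
An element $t \in T$ is \emph{closed} if $J_t$ is finite, and \emph{open} otherwise.
\end{definition}

Being closed is a $\Sigma^0_1$ property, as it means that some element of $T$ above $t$ is outside $J_t$. By (S3), the open elements are unbounded. By (S2) and (S3), if $t$ is closed, then the elements of $T$ above $J_t$ induce at most $h(t)$ functions on $J_t$.

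\begin{proposition}[$\RCA_0+\CBE$]\label{prop:scaffold}
Every stable coloring has a scaffold.
\end{proposition}
\begin{proof}
Let $f : [\NN]^2 \to 2$ be stable. We apply Lemma~\ref{lem:sads} twice. Call $u$ a \emph{change over $x$} if $f(w,u-1) \neq f(w,u)$ for some $w \leq x$ with $w<u-1$.

\smallskip
\textbf{Bounding the changes.} Let $\rho_y$ be the sequence $f(0,y) \cdots f(y-1,y)000\cdots$. Give the pair $y<z$ color $0$ iff $\rho_y \leq \rho_z$ lexicographically. This coloring is transitive. The comparison depends only on the first $y$ bits of the two sequences, so the coloring is stable by $\BSig_2$. Let $\{a_0<a_1<\dots\}$ be homogeneous. For each $x$, the strings $\rho_{a_u} \uh (a_x+1)$ are lexicographically monotone in $u$, so they change fewer than $2^{a_x+1}$ times. After replacing $f$ with $(i,j) \mapsto f(a_i,a_j)$, we may therefore assume that there is a function $\beta$ such that, for each $x$, there are at most $\beta(x)$ changes over $x$.

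\smallskip
\textbf{Levels.} As in true stage constructions, we define increasing finite sequences $\sigma_u$ with last entry $u$. Let $\sigma_0=\langle 0\rangle$. Given $\sigma_{u-1} = \langle m_0,\dots,m_r\rangle$, let $\ell(u)$ be the least $i$ such that $i=r$ or $u$ is a change over $m_i$, and let
$$\sigma_u = \langle m_0,\dots,m_{\ell(u)},u\rangle.$$
For $x<y$, let $\ell(x,y) = \min\{\ell(u) : x<u\leq y\}$. The sequences $\sigma_u$ with $x \leq u \leq y$ all have the same entries at positions $0,\dots,\ell(x,y)$. The entry of $\sigma_y$ at position $\ell(x,y)+1$ is the last $u \in (x,y]$ with $\ell(u)=\ell(x,y)$, so it exceeds $x$.

\smallskip
\textbf{Claim 1:} If $x<y<z$ and $\ell(y,z) \geq \ell(x,y)+2$, then $f(w,y)=f(w,z)$ for all $w \leq x$.
Let $i=\ell(x,y)+1$ and $u \in (y,z]$. Then $\sigma_{u-1}(i)=\sigma_y(i)>x$. Since $\ell(u)>i$, the integer $u$ is not a change over $\sigma_{u-1}(i)$, hence not over $x$. This proves Claim~1.

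\smallskip
\textbf{Claim 2:} If $u>x+1$ and $\ell(u)=\ell(x,u)$, then $u$ is a change over $x$.
Let $i=\ell(u)$. Then $\sigma_{u-1}(i)=\sigma_x(i) \leq x<u-1$, so $i$ is not the last position of $\sigma_{u-1}$. Thus $u$ is a change over $\sigma_{u-1}(i)$, hence over $x$. This proves Claim~2.

\smallskip
\textbf{Construction.} For $x<y<z$, we have $\ell(x,z) = \min(\ell(x,y),\ell(y,z))$. So the coloring $(x,y) \mapsto \ell(x,y) \bmod 2$ is transitive. It is stable, because $\ell(x,y)$ is non-increasing in $y$. Let $H$ be an infinite homogeneous set and $T = H \setminus \{\min H\}$. For $t \in T$, write $t^-$ for its predecessor in $H$, and let
$$J_t = \{t\} \cup \{ y \in T : y>t \wedge \ell(t,y)>\ell(t^-,t)\}, \qquad h(t) = \beta(t^-)+1.$$
Each $J_t$ is an interval of $T$.

\smallskip
\textbf{Verification.} For (S1), suppose that $t<t'<y$, $t' \in J_t$ and $y \in J_{t'}$. Then
$$\ell(t',y) > \ell((t')^-,t') \geq \ell(t,t') > \ell(t^-,t),$$
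so $\ell(t,y)>\ell(t^-,t)$.

For (S2), if $y \in J_t$ and $y>t$, then $\ell(t,y)$ exceeds $\ell(t^-,t)$ and has the same parity. So Claim~1 applies to $t^-<t<y$.

For (S3), let $t_0=t$, and as long as $J_{t_n}$ is finite, let $t_{n+1}$ be the first element of $T$ above it. We check by induction that the minimum of $\ell$ on $(t^-,t_n]$ is attained in $(t_n^-,t_n]$. Assume this for $n$, so that this minimum is $i = \ell(t_n^-,t_n)$. As $t_{n+1}^- \in J_{t_n}$, all the values of $\ell$ on $(t_n,t_{n+1}^-]$ exceed $i$. As $t_{n+1} \notin J_{t_n}$, some value on $(t_{n+1}^-,t_{n+1}]$ is at most $i$. This gives the assertion for $n+1$.

By Claim~2, each of the disjoint intervals $(t_n^-,t_n]$ with $n \geq 1$ therefore contains a change over $t^-$. So $t_n$ is defined only if $n<h(t)$. By $\Sigma^0_1$-induction, there is a last such $n$, and $J_{t_n}$ is infinite.
\end{proof}

The next lemma lets us pass from open elements, where searches succeed, to closed elements, where the bound $h$ applies.

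\begin{lemma}[$\RCA_0$]\label{lem:closed}
Let $f$ be a coloring with a scaffold on $T$ and with no infinite homogeneous set. Then every unbounded $\Sigma^0_1$ subclass of $T$ has unboundedly many closed elements.
\end{lemma}
\begin{proof}
Otherwise, there is an infinite set $U$ of open elements. By (S2), $f(x,t)=f(x,t')$ for all $x<t<t'$ in $U$. Assign to each $x \in U$ this common color. One of the two colors is assigned infinitely often, and the corresponding elements form an infinite homogeneous set.
\end{proof}

\section{Scaffolds and bounded Ramsey's theorem}\label{sec:cliques}

We now show that $\CBE$ proves the stable case of the bounded Ramsey theorem studied in~\cite{LPb}. The size $k$ below may be non-standard, so we cannot build a clique by choosing $k$ successive elements of $A_c(f)$. Instead, we apply $\CBE$ to an auxiliary coloring. One outcome gives an infinite homogeneous set, and the other gives a clique through the finite Ramsey theorem.

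\begin{proposition}[$\RCA_0+\CBE$]\label{prop:cliques}
Let $f$ be a stable coloring with no infinite homogeneous set. For every $c<2$ and every $k$, there is a $c$-clique of size $k$.
\end{proposition}
\begin{proof}
By symmetry, let $c=1$. Suppose that there is no $1$-clique of size $k$, and fix a scaffold $(T,(J_t),h)$. The class $A_1(f) \cap T$ is unbounded, since otherwise a tail of $T$ would be an infinite subset of $A_0(f)$.

The \emph{rank} $r(t)<k$ of $t \in T$ is the largest size of a set $K \subseteq T \cap [0,t)$ such that $K \cup \{t\}$ is a $1$-clique. By (S2), $r(y) \geq r(t)$ for all $y \in J_t$. Call $t$ a \emph{marker} if there is no $t'<t$ in $T$ with $t \in J_{t'}$ and $r(t')=r(t)$. The markers form a set. If $t'<t$ are markers of the same rank, then $J_{t'}<J_t$.

\smallskip
\textbf{Claim:} The open markers are unbounded.
Let $t$ be open, and let $K$ witness its rank. By (S2), every element of $K$ has color $1$ with every element of $T \cap [t,\infty)$. Choose $u \in A_1(f) \cap T$ with $u \geq t$, and then an open $t'>u$. By (S2), $f(u,t')=1$. So $K \cup \{u,t'\}$ is a $1$-clique, and $r(t')>r(t)$. Let $t''$ be least such that $t' \in J_{t''}$ and $r(t'')=r(t')$. By (S1), $t''$ is an open marker. If $t'' \leq t$, then $t \in J_{t''}$, which gives $r(t) \geq r(t')$. Hence $t''>t$, and the claim follows.

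\smallskip
For $y<z$ in $T$, let $g(y,z)=1$ iff there is a marker $t$ such that $y \in J_t$, $z \notin J_t$ and $f(t,z)=1$. Only markers $t \leq y$ are involved. So $g$ exists, and by $\BSig_2$ it is stable, with
$$y \in A_1(g) \iff y \in J_t \mbox{ for some closed marker } t \in A_1(f).$$
By $\CBE$, there is a constant-bound enumeration $(E_n)$ of $A_0(g)$ or of $A_1(g)$, consisting of subsets of $T$ of size at most $b$, for some $b$.

\smallskip
\textbf{Case 1:} Each $E_n$ meets $A_0(g)$. Let $S$ be the $\Sigma^0_1$ class of markers $t$ such that $E_n \subseteq J_t$ for some $n$. It contains every open marker. By the claim and Lemma~\ref{lem:closed}, its closed elements form an unbounded $\Sigma^0_1$ class. For each such element $t$, the interval $J_t$ meets $A_0(g)$, so $t \in A_0(f)$. Thus $A_0(f)$ has an infinite subset, and $f$ has an infinite homogeneous set, a contradiction.

\smallskip
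\textbf{Case 2:} Each $E_n$ meets $A_1(g)$. For every $n$, the following decidable property holds for all sufficiently large $m$:
\begin{quote}
there are $y \in E_n$ and a marker $t$ with $y \in J_t$ such that every $z \in E_m$ satisfies $z \notin J_t$ and $f(t,z)=1$.
\end{quote}
Using $\BSig_2$, pass to a subsequence in which it holds for all $n<m$. Color the pair $n<m$ by the position of $y$ in $E_n$ and the rank of $t$, for the least witnesses $y,t$. There are at most $bk$ colors, so the finite Ramsey theorem gives a homogeneous set $n_0<\dots<n_k$.

For $i<k$, let $y_i$ be the element of $E_{n_i}$ in the common position. Let $t_i$ be the marker of the common rank with $y_i \in J_{t_i}$; it is unique. For $i<j<k$, we have $y_j \notin J_{t_i}$ and $f(t_i,y_j)=1$. So $t_i$ and $t_j$ are distinct markers of the same rank, and since $y_i<y_j$, we get $t_i<t_j$. By (S2), $f(t_i,t_j)=f(t_i,y_j)=1$. Thus $\{t_0,\dots,t_{k-1}\}$ is a $1$-clique of size $k$, a contradiction.
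\end{proof}

\section{Separable permutations and $\RCA_0$}\label{sec:fractals}

To pass from cliques to all separable permutations, we use the fractals of Le Hou\'erou and Patey~\cite[Section 4]{LP}.

\begin{definition}
Fix a coloring and $k \geq 1$. A \emph{$k$-fractal of dimension $0$} is a singleton. A \emph{$k$-fractal of dimension $d+1$} is a union of $k$-fractals $F_0<\dots<F_{k-1}$ of dimension $d$, such that all the pairs between distinct $F_i$ have color $d \bmod 2$.
\end{definition}

For each separable permutation $p$, there is some $d$ such that every $2$-fractal of dimension $d$ contains a copy of $p$ \cite[Proposition 4.5]{LP}.

The elements of an $m$-fractal $F$ of dimension $d$ have addresses in $m^d$, given by $F(i \cdot \tau)=F_i(\tau)$. We measure sets of addresses as in bushy tree forcing~\cite{KM}. A subset of $\NN^0$ is \emph{$k$-big} if it is non-empty. A finite set $S \subseteq \NN^{d+1}$ is \emph{$k$-big} if $\{\tau : i \cdot \tau \in S\}$ is $k$-big for at least $k$ values of $i$. Bigness passes to finite supersets. The following facts are proved by induction on $d$, the second with the finite pigeonhole principle.
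\begin{enumerate}
\item[(B1)] If $F$ is an $m$-fractal of dimension $d$ and $S \subseteq m^d$ is $k$-big, then $\{F(\tau) : \tau \in S\}$ contains a $k$-fractal of dimension $d$.
\item[(B2)] If a union of $N$ subsets of $\NN^d$ is $Nk$-big, then one of them is $k$-big.
\end{enumerate}
As in \cite[Section 6]{LP}, one escapes a set which is not big by choosing one coordinate at a time.

\begin{lemma}[$\RCA_0+\CBE$]\label{lem:address}
Let $(C_t)_{t \in T}$ be a uniformly $\Sigma^0_1$ family of subclasses of $\NN^d$, and let $K$ be a function such that no finite subset of $C_t$ is $K(t)$-big. Then there is a function $t \mapsto \tau_t \in \NN^d$ with $\tau_t \notin C_t$ for all $t$.
\end{lemma}
\begin{proof}
Call a sequence $\sigma$ of length at most $d$ \emph{heavy} if $\{\tau : \sigma \cdot \tau \in C_t\}$ has a finite $K(t)$-big subset. This is $\Sigma^0_1$, uniformly in $t$ and $\sigma$. The empty sequence is not heavy. If $\sigma$ is not heavy, then fewer than $K(t)$ of the sequences $\sigma \cdot i$ are heavy, and the function of Lemma~\ref{lem:escape} gives an $i$ for which $\sigma \cdot i$ is not. After $d$ steps, we reach a sequence outside $C_t$.
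\end{proof}

The next proposition is the inductive step. We build an infinite set in which each point can be replaced with a whole fractal without affecting the colors between points, and then look for a clique in this set.

\begin{proposition}[$\RCA_0+\CBE$]\label{prop:step}
Let $d \geq 1$, and let $f$ be a stable coloring with no infinite homogeneous set. Suppose that every infinite subset of its underlying set contains $m$-fractals of dimension $d$ for all $m \geq 1$. Then there are $k$-fractals of dimension $d+1$ for all $k \geq 1$.
\end{proposition}
\begin{proof}
Fix $k$ and a scaffold $(T,(J_t),h)$. For closed $t$, let $m_t \geq 1$ be the largest $m$ such that $J_t$ contains an $m$-fractal of dimension $d$, and let $F_t$ be the least such fractal. Both can be computed as soon as $t$ is seen to be closed. Given $s$, call two addresses $\sigma,\tau \in m_t^d$ \emph{$s$-equivalent} if
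$$f(F_t(\sigma),y)=f(F_t(\tau),y) \quad \mbox{for all } y \in T \mbox{ with } \max J_t<y \leq s.$$
By (S2) and (S3), there are at most $2^{h(t)}$ equivalence classes. They can only split as $s$ increases.

For closed $t$, let $C_t$ consist of the addresses whose $s$-class is not $k$-big for some $s$. For open $t$, let $C_t$ be empty. This family is uniformly $\Sigma^0_1$. For any finite subset of $C_t$, a single $s$ works for all its elements. Such a subset is thus covered by at most $2^{h(t)}$ sets which are not $k$-big, and by (B2) it is not $k2^{h(t)}$-big. Lemma~\ref{lem:address} gives addresses $\tau_t \in \NN^d \setminus C_t$.

We need $\tau_t$ to be an address of $F_t$. Let $S$ be the $\Sigma^0_1$ class of all $t \in T$ such that $J_t$ contains an $m$-fractal of dimension $d$ for some $m$ greater than all the entries of $\tau_t$. By hypothesis, $S$ contains every open element. By Lemma~\ref{lem:closed}, we can choose recursively closed elements $t_0<t_1<\dots$ of $S$ with $J_{t_0}<J_{t_1}<\cdots$. Then $x_n=F_{t_n}(\tau_{t_n})$ is defined for every $n$.

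Let $c = d \bmod 2$. Apply Proposition~\ref{prop:cliques} to the restriction of $f$ to $\{x_n : n \in \NN\}$. We obtain a set $I$ of size $k$ such that $\{x_n : n \in I\}$ is a $c$-clique. Fix $s$ above all the $J_{t_n}$ with $n \in I$. For $n \in I$, the $s$-class of $\tau_{t_n}$ is $k$-big, so by (B1) its image under $F_{t_n}$ contains a $k$-fractal $Q_n$ of dimension $d$. For $n<n'$ in $I$, $a \in Q_n$ and $a' \in Q_{n'}$, we have
$$f(a,a')=f(x_n,a')=f(x_n,x_{n'})=c,$$
by $s$-equivalence and by (S2), respectively. So $\bigcup_{n \in I} Q_n$ is a $k$-fractal of dimension $d+1$.
\end{proof}

\begin{theorem}\label{thm:co}
For every separable permutation $p$, $\RCA_0+\CBE$ proves that every stable coloring with no copy of $p$ has an infinite homogeneous set.
\end{theorem}
\begin{proof}
Let $f$ be stable with no infinite homogeneous set. The same holds for its restriction to any infinite set. By external induction on $d \geq 1$, every infinite set contains $k$-fractals of dimension $d$ for all $k \geq 1$. The base case is Proposition~\ref{prop:cliques}, and the step is Proposition~\ref{prop:step}. For a suitable $d$, this yields a copy of $p$.
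\end{proof}

We can now prove our first main theorem. The converse direction rests on the following result.

\begin{theorem}[{\cite{MP}, \cite[Corollary 2.8]{LP}}]\label{thm:hyp}
If $p$ is not a separable permutation, then $\RT^2_2(p)$ preserves hyperimmunities. That is, given countably many $Z$-hyperimmune sets, every $Z$-computable instance has a solution $H$ such that they are all $(Z \oplus H)$-hyperimmune.
\end{theorem}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Let $p$ be separable, and work in $\RCA_0+\SRT^2_2(p)$. By Proposition~\ref{prop:cbe}, $\CBE$ holds. Given a stable coloring, restrict it to an infinite set avoiding $p$ and apply Theorem~\ref{thm:co}. This proves (3).

Over $\RCA_0$, the statement $\RT^2_2(p)$ implies the ascending descending sequence principle $\ADS$ \cite[Proposition 3.3]{LP}, $\ADS$ implies the cohesiveness principle $\COH$~\cite{HS}, and $\COH+\SRT^2_2$ implies $\RT^2_2$~\cite{CJS}. So (2) follows from (3).

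Now suppose that $p$ is not separable. Let $f$ be a computable stable coloring such that $A_0(f)$ and $A_1(f)$ are hyperimmune. Iterating Theorem~\ref{thm:hyp} as in \cite[Corollary 2.9]{LP} gives an $\omega$-model of $\RT^2_2(p)$ in which both sets remain hyperimmune. It contains no infinite $f$-homogeneous set, so (2) and (3) both fail.
\end{proof}

For $k \geq 2$ and a finite set $W$ of patterns with colors in $k$, let $\RT^2_k(W)$ say that every $f : [\NN]^2 \to k$ has an infinite set avoiding all the members of $W$.

\begin{corollary}\label{cor:colors}
$\RCA_0 \vdash \RT^2_k(W) \to \RT^2_2$ if and only if $W$ contains $\iota \circ p$ for some separable permutation $p$ and some injection $\iota : 2 \to k$.
\end{corollary}
\begin{proof}
If $\iota \circ p \in W$, then $\RT^2_k(W)$ implies $\RT^2_2(p)$, and Main Theorem~\ref{main1} applies.

Suppose that $W$ has no such member. The statement $\TS^2_3$, that every 3-coloring of pairs omits a color on some infinite set, preserves two hyperimmunities~\cite{P17}. So the iteration above gives an $\omega$-model of $\TS^2_3$ and of $\RT^2_2(q)$ for all non-separable $q$, in which $\RT^2_2$ fails. In this model, repeated use of $\TS^2_3$ reduces any $k$-coloring to two colors on an infinite set. This set avoids the members of $W$ which use another color. The remaining members correspond to non-separable patterns, and can be avoided one after the other.
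\end{proof}

\section{Predictions and measure}\label{sec:measure}

From now on, we work with the standard integers. We shall prove that a set avoiding $120$ can be chosen so as to compute no infinite subset of a given random set or of its complement. This section contains the combinatorial part of the proof. Random always means Martin-L\"of random; see~\cite{DH}.

\begin{lemma}\label{lem:ideal}
Let $A$ be random relative to $Z$. There is a countable Turing ideal $\M$ containing $Z$ such that:
\begin{enumerate}
\item[(M1)] every non-empty $\Pi^0_1(\M)$ subclass of $2^\NN$ has a member in $\M$;
\item[(M2)] every class of positive measure which is arithmetical in a member of $\M$ has a member in $\M$;
\item[(M3)] $A$ belongs to no $\Pi^0_1(\M)$ class of measure $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A$ is random relative to $Y$. By the basis theorem of Downey, Hirschfeldt, Miller and Nies~\cite{DHMN} and Reimann and Slaman~\cite{RS}, every non-empty $\Pi^0_1(Y)$ class has a member $P$ such that $A$ is random relative to $Y \oplus P$. Every class of positive measure has a member $R$ which is random relative to $Y \oplus A$, and then $A$ is random relative to $Y \oplus R$ by van Lambalgen's theorem. Starting from $Z$, iterate these two steps so as to treat every relevant class.
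\end{proof}

Fix such an ideal $\M$ for the rest of the section. In the next definition, a pair $(E,x) \in \Ec_j$ stands for a computation which, from the finite oracle $E$, predicts that $A(x)=i_j$.

\begin{definition}
A \emph{prediction system} on an infinite set $X \in \M$ consists of two bits $i_0,i_1$ and two $\Sigma^0_1(\M)$ sets $\Ec_0,\Ec_1$ of pairs $(E,x)$, with $E \subseteq X$ finite and $x \in \NN$. For $Y \subseteq X$, let
$$O_j(Y) = \{x : (E,x) \in \Ec_j \mbox{ for some } E \subseteq Y\}.$$
The system is \emph{essential} if $O_0(Y)$ and $O_1(Y)$ are infinite for every infinite $Y \subseteq X$ in $\M$. A set $C \subseteq X$ \emph{explains} $\alpha \in 2^\NN$ if:
\begin{enumerate}
\item[(E0)] $\alpha(x)=i_0$ whenever $(E,x) \in \Ec_0$ and $|E \cap C| \leq 1$;
\item[(E1)] $\alpha(x)=i_1$ whenever $(E,x) \in \Ec_1$ and $E \subseteq C$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:null}
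For every essential prediction system, the class $\Pc$ of all sequences which are explained by some set has measure $0$.
\end{proposition}

The one exceptional element tolerated in (E0) is crucial. If (E0) applied only when $E \cap C=\emptyset$, then in the system with $X=\NN$, $i_j=j$ and $\Ec_0=\Ec_1=\{(\{x\},x) : x \in \NN\}$, every sequence would explain itself.

The proof has two parts. We show that many bits of an explanation must be single bits of $\alpha$, or their negations. The following lemma then shows that predictions made from such bits cannot tolerate an exception. It rests on the standard fact that averaging over noise bounds the total influence of a function; see O'Donnell~\cite{OD}. A \emph{$\frac14$-random subset} of a set contains each of its elements independently with probability $\frac14$.

\begin{lemma}\label{lem:noise}
Let $I$ be finite, and let $\mathcal H$ be a set of triples $(E,x,o)$ with $E \subseteq I$, $x \in I$ and $o<2$. Call $\alpha \in 2^I$ \emph{bad} if for some $(E,x,o) \in \mathcal H$, $\alpha$ vanishes on $E \setminus \{x\}$ and $\alpha(x) \neq o$. Let $\varepsilon$ be the proportion of bad $\alpha$. Then a $\frac14$-random set $R \subseteq I$ includes the first component of some member of $\mathcal H$ with probability at most $70\varepsilon$.
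\end{lemma}
\begin{proof}
Let $w$ be the indicator function of the bad sequences, and expand it as $w(\alpha)=\sum_{S \subseteq I} c_S \prod_{x \in S}(2\alpha(x)-1)$. By Parseval's identity, $\sum_S c_S^2=\varepsilon$.

Let $\xi$ be the indicator function of $I \setminus R$. Let $\eta \in 2^I$ be independent of $\xi$, with independent bits equal to $1$ with probability $\frac23$. The pointwise product $\xi\eta$ is uniformly distributed. So $\Psi(\xi)=\EE_\eta\, w(\xi\eta)$ has mean $\varepsilon$, and
$$\Psi(\xi)=\sum_S c_S \prod_{x \in S} u_x, \qquad \mbox{where } u_x=\tfrac43\xi(x)-1.$$
The $u_x$ are independent, with mean $0$ and variance $\frac13$. Let $\xi^{x \to b}$ be $\xi$ with its value at $x$ set to $b$, and let $D_x(\xi)=\Psi(\xi^{x \to 1})-\Psi(\xi^{x \to 0})$. Then $D_x=\frac43\sum_{S \ni x} c_S\prod_{y \in S \setminus \{x\}}u_y$, so
$$\EE \sum_x D_x^2 = \frac{16}{9}\sum_S |S|\,3^{1-|S|}c_S^2 \leq \frac{16}{9}\varepsilon.$$

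Suppose that $(E,x,o) \in \mathcal H$ and $E \subseteq R$. Then $\xi^{x \to 1}\eta$ is bad whenever $\eta(x) \neq o$, so $\Psi(\xi^{x \to 1}) \geq \frac13$. Hence $\Psi(\xi) \geq \frac16$ or $D_x(\xi) \geq \frac16$. The probability in the statement is therefore at most $6\,\EE\Psi+36\,\EE\sum_x D_x^2 \leq 70\varepsilon$.
\end{proof}

For the first part, we borrow two tests from the analysis of Boolean functions. One is the affine form of the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}, with the Fourier analysis of~\cite{BCHKS}. The other comes from Kalai's proof of Arrow's theorem~\cite{K}. The overall plan is also inspired by the rigidity theorems for definable homomorphisms between quotients of the power set of $\NN$; see Farah~\cite{F}.

\begin{proof}[Proof of Proposition~\ref{prop:null}]
Suppose that $\mu(\Pc)>0$, and let $\delta=1/500$. By the Lebesgue density theorem, $\Pc$ has relative measure at least $1-\delta/2$ in the cylinder of some string, say of length $k$. Delete all the pairs $(E,x)$ with $x<k$. The system remains essential, and now $\mu(\Pc) \geq 1-\delta/2$.

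Call $Y \subseteq X$ \emph{silent} if $O_0(Y)$ or $O_1(Y)$ is empty. The silent sets form a $\Pi^0_1(\M)$ class, closed under subsets, with no infinite member in $\M$. The empty set is silent, since a pair $(\emptyset,x)$ would force $\mu(\Pc) \leq \frac12$.

Write $\overline\alpha$ for the complement of $\alpha$, and let $\Qc=\{\alpha : \alpha,\overline\alpha \in \Pc\}$, so that $\mu(\Qc) \geq 1-\delta$. For $\alpha \in \Pc$, let $C_\alpha$ be its lexicographically least explanation, and let $C_\alpha=\emptyset$ otherwise. This map is Borel, because the explanation relation is compact. For $v \in X$, let $\phi_v(\alpha)=-1$ if $v \in C_\alpha$, and $\phi_v(\alpha)=1$ otherwise.

\smallskip
\textbf{The tests.} Choose $\alpha_1,\alpha_2,\alpha_3$ uniformly and independently, and let $\alpha_4$ be their bitwise sum modulo $2$. Independently, choose $\alpha_5,\alpha_6,\alpha_7$ by picking one of the six non-constant triples of bits uniformly and independently at each coordinate. Each $\alpha_i$ is uniformly distributed. Say that $v \in X$ is \emph{rejected} if all seven sequences lie in $\Qc$, and
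$$\phi_v(\alpha_1)\phi_v(\alpha_2)\phi_v(\alpha_3)\phi_v(\alpha_4)=-1 \quad \mbox{or} \quad \phi_v(\alpha_5)=\phi_v(\alpha_6)=\phi_v(\alpha_7).$$
Let $\epsilon_v$ be the probability that $v$ is rejected. For each outcome, partition $X$ into $2^{14}$ cells according to the values of $\phi_v$ on the $\alpha_i$ and their complements. Whether $v$ is rejected depends only on its cell.

\smallskip
\textbf{Claim 1:} Every cell containing a rejected element is silent.

Let $v$ be rejected. It suffices to find a subfamily $\mathcal S$ of the fourteen sequences on which $\phi_v$ is constant, and such that there is no coordinate at which all the members of $\mathcal S$ agree. Indeed, if the constant is $-1$, then the cell $Y$ of $v$ is included in $C_\alpha$ for all $\alpha \in \mathcal S$, so $O_1(Y)=\emptyset$ by (E1). If it is $1$, then $Y$ is disjoint from these sets, so $O_0(Y)=\emptyset$ by (E0).

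If $\phi_v(\alpha_5)=\phi_v(\alpha_6)=\phi_v(\alpha_7)$, take these three sequences. If $\phi_v(\alpha_i)=\phi_v(\overline{\alpha_i})$ for some $i$, take these two. Otherwise, for $i \leq 4$, choose $\beta_i \in \{\alpha_i,\overline{\alpha_i}\}$ with $\phi_v(\beta_i)=1$. An odd number of the $\alpha_i$ were complemented, so at each coordinate an odd number of the four $\beta_i$ equal $1$. Take $\mathcal S=\{\beta_1,\dots,\beta_4\}$. This proves Claim~1.

\smallskip
\textbf{Claim 2:} There is in $\M$ a sequence $G_0<G_1<\dots$ of finite subsets of $X$ such that each $G_n$ has an element $v_n$ with $\epsilon_{v_n}<\delta 2^{-n-1}$.

For a rational $q>0$, say that a finite set $G \subseteq X$ is \emph{$q$-covered} if there is a probability distribution on its silent subsets under which each element of $G$ is included with probability at least $q$. Not being $q$-covered is $\Sigma^0_1(\M)$, uniformly in $G$ and $q$: enumerate the non-silent subsets of $G$ until the corresponding finite system of rational linear inequalities has no solution.

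We show that for all $t$ and $q$, some set $X \cap (t,t']$ is not $q$-covered. Otherwise, by compactness, there is a probability measure $\nu$ concentrated on the silent sets, under which each $v \in X$ above $t$ is included with probability at least $q$. Code a measure by binary expansions of its values on cylinders. The codes of such measures form a $\Pi^0_1(\M)$ class, so by (M1) we may assume that $\nu$ has a code in $\M$. The infinite sets have $\nu$-measure at least $q$. The usual sampling procedure is an almost everywhere total functional, computable in this code, which maps $\mu$ to $\nu$. So by (M2), $\M$ contains an infinite silent set, a contradiction.

We can therefore find in $\M$ a sequence $G_0<G_1<\dots$ such that $G_n$ is not $(2^{-14}\delta 2^{-n-1})$-covered. Now run the tests, pick one of the $2^{14}$ cells uniformly, and keep its rejected elements in $G_n$. By Claim~1, the result is silent. It contains each $v \in G_n$ with probability $2^{-14}\epsilon_v$. This proves Claim~2.

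\smallskip
Let $V=\{v_n : n \in \NN\}$. We do not claim that $V$ belongs to $\M$.

\smallskip
\textbf{Claim 3:} There are functions $\pi : V \to \NN$ and $s : V \to 2$, and a class $\Gc \subseteq \Qc$ with $\mu(\Gc) \geq 1-3\delta$, such that for all $\alpha \in \Gc$ and $v \in V$,
$$v \in C_\alpha \iff \alpha(\pi(v))=s(v).$$

Fix $v \in V$, and expand $\phi_v$ in $L^2(\mu)$ as $\sum_S a_S \prod_{x \in S}(-1)^{\alpha(x)}$, where $S$ ranges over the finite sets. Then $\sum_S a_S^2=1$. Each of the two displayed conditions in the definition of rejection holds with probability at most $\epsilon_v+7\delta \leq 8\delta$. The first one gives
$$\sum_S a_S^4=\EE\big[\phi_v(\alpha_1)\phi_v(\alpha_2)\phi_v(\alpha_3)\phi_v(\alpha_4)\big] \geq 1-16\delta,$$
so $a_{S_0}^2 \geq 1-16\delta$ for some $S_0$.

For the second one, the sum of the three pairwise products of $\phi_v(\alpha_5)$, $\phi_v(\alpha_6)$, $\phi_v(\alpha_7)$ is $3$ if these values are all equal, and $-1$ otherwise. At each coordinate, any two of $\alpha_5,\alpha_6,\alpha_7$ agree with probability $\frac13$. Taking expectations,
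$$3\sum_S (-1/3)^{|S|}a_S^2 \leq -1+32\delta.$$
If $|S_0| \neq 1$, then the left side is at least $-\frac19-16\delta$, which is impossible. So $S_0$ is a singleton $\{\pi(v)\}$. Let $\chi_v(\alpha)=\operatorname{sign}(a_{S_0})(-1)^{\alpha(\pi(v))}$. Then $\phi_v$ and $\chi_v$ differ on a class of measure $(1-|a_{S_0}|)/2 \leq 8\delta$.

Let $\mathcal D_v=\{\alpha \in \Qc : \phi_v(\alpha) \neq \chi_v(\alpha)\}$. Conditionally on $\alpha_1$, each of $\alpha_2,\dots,\alpha_7$ is still uniform. So, given $\alpha_1 \in \mathcal D_v$, with probability at least $1-6\delta-24\delta \geq \frac12$, these six sequences lie in $\Qc$ and $\phi_v$ agrees with $\chi_v$ on $\alpha_2,\alpha_3,\alpha_4$. Since $\prod_{i \leq 4}\chi_v(\alpha_i)=1$, the element $v$ is then rejected. Hence $\mu(\mathcal D_v) \leq 2\epsilon_v$. Let $\Gc=\Qc \setminus \bigcup_{v \in V}\mathcal D_v$, and let $s(v)$ be the value of $\alpha(\pi(v))$ for which $\chi_v(\alpha)=-1$. As $\sum_{v \in V}\epsilon_v \leq \delta$, this proves Claim~3.

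\smallskip
Write $v \sim v'$ if $\pi(v)=\pi(v')$.

\smallskip
\textbf{Claim 4:} Let $F \subseteq V$ be finite and non-empty.
\begin{enumerate}
\item[(a)] If $F$ lies in one $\sim$-class and $s$ is constant on $F$, then $|O_1(F)| \leq 1$.
\item[(b)] If the elements of $F$ are pairwise inequivalent, then a $\frac14$-random set $R \subseteq F$ satisfies $O_0(R)=\emptyset$ with probability at least $\frac12$.
\end{enumerate}

In case (a), the class of all $\alpha \in \Gc$ with $F \subseteq C_\alpha$ has measure at least $\frac12-3\delta>\frac14$. By (E1), all these $\alpha$ equal $i_1$ on $O_1(F)$, so this set has at most one element.

In case (b), choose a pair $(E,x_E) \in \Ec_0$ for each $E \subseteq F$ which has one. Let $I$ consist of $\pi[F]$ and these $x_E$. Let $\alpha^*$ be obtained from $\alpha \uh I$ by flipping the bit $\pi(v)$ for each $v \in F$ with $s(v)=0$. Thus, for $\alpha \in \Gc$ and $v \in F$, we have $v \in C_\alpha$ iff $\alpha^*(\pi(v))=1$. Let $o_E$ be the value of $\alpha^*(x_E)$ which corresponds to $\alpha(x_E)=i_0$.

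If $\alpha \in \Gc$ and $\alpha^*$ vanishes on $\pi[E] \setminus \{x_E\}$, then $|E \cap C_\alpha| \leq 1$, because $\pi$ is injective on $F$. So $\alpha^*(x_E)=o_E$ by (E0). Hence Lemma~\ref{lem:noise} applies to the triples $(\pi[E],x_E,o_E)$ with $\varepsilon \leq 3\delta$. As $210\delta<\frac12$, this proves Claim~4.

\smallskip
\textbf{Conclusion.} Consider all the triples $(V,s,\sim)$, where $V \subseteq X$ meets each $G_n$, $s : V \to 2$, and $\sim$ is an equivalence relation on $V$, which satisfy (a) and (b). They form a $\Pi^0_1(\M)$ class, which we have just shown to be non-empty. By (M1), fix such a triple in $\M$.

Since the system is essential, (a) implies that all its $\sim$-classes are finite. So the set $Y$ of their least elements is infinite, and it belongs to $\M$. By (b), a $\frac14$-random subset of $Y$ is infinite and silent with probability at least $\frac12$. By (M2), $\M$ contains an infinite silent set. This contradiction completes the proof.
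\end{proof}

\section{Separable permutations and computable reducibility}\label{sec:reduction}

We now combine Proposition~\ref{prop:null} with a two-sided Mathias forcing in the style of~\cite{CJS,DJ}. The new feature is that each extension on side $0$ may contain one element which has color $1$ with all later choices. This does not create a copy of $120$, and it accounts for the exception in (E0).

\begin{theorem}\label{thm:120}
Let $A$ be random relative to $Z$, and let $g : [\NN]^2 \to 2$ be $Z$-computable. There is an infinite set $H$ which $g$-avoids $120$ and such that $Z \oplus H$ computes no infinite subset of $A$ or of its complement.
\end{theorem}
\begin{proof}
Let $\M$ be given by Lemma~\ref{lem:ideal}. By (M3), it contains no infinite subset of $A$ or of its complement. If it contains an infinite $g$-homogeneous set, we are done. So assume that it does not.

A \emph{condition} is a triple $(F_0,F_1,X)$, where $F_0$ and $F_1$ are finite, $X \in \M$ is infinite, $F_0 \cup F_1<X$, and:
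\begin{itemize}
\item $F_0$ avoids $120$, $g(x,\cdot)$ is constant on $X$ for each $x \in F_0$, and the elements of $F_0$ for which this constant is $1$ form a $1$-clique;
\item $F_1 \cup \{y\}$ is a $1$-clique for every $y \in X$.
\end{itemize}
A condition $(F_0',F_1',X')$ \emph{extends} it if $X' \subseteq X$ and $F_j \subseteq F_j' \subseteq F_j \cup X$ for both $j$. Call a finite set \emph{$0$-admissible} if it avoids $120$, and \emph{$1$-admissible} if it is a $1$-clique.

\smallskip
\textbf{Claim 1:} Let $E \subseteq X$ be $j$-admissible. Let $Y \subseteq X$ be an infinite set in $\M$ with $E<Y$, such that $g(x,\cdot)$ is constant on $Y$ for each $x \in E$. Suppose that this constant is $1$ for at most one $x \in E$ if $j=0$, and for all $x \in E$ if $j=1$. Then adding $E$ to $F_j$ and replacing $X$ with $Y$ gives an extension.

This is clear for $j=1$. For $j=0$, consider a triple $a<b<c$ in $F_0 \cup E$ which meets both $F_0$ and $E$. If $b \in E$, then $g(a,b)=g(a,c)$. If $b \in F_0$ and $g(a,c)=g(b,c)=1$, then $g(a,b)=1$. In neither case is it a copy of $120$. Finally, the possible new element with constant $1$ lies in $X$, so it has color $1$ with each of the old ones. This proves Claim~1.

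\smallskip
For each $j<2$, some $x \in X$ has color $j$ with infinitely many elements of $X$. Otherwise, $Z \oplus X$ would compute an infinite $(1-j)$-clique. So by Claim~1, each $F_j$ can always be enlarged. A sufficiently generic descending sequence of conditions thus produces two infinite sets $H_0$ and $H_1$, the unions of its finite parts, and both avoid $120$.

Let $\Rc_{e,i}(H)$ say that $W_e^{Z \oplus H}$ is finite or contains some $x$ with $A(x) \neq i$.

\smallskip
\textbf{Claim 2:} For all $e_0,i_0,e_1,i_1$, every condition $(F_0,F_1,X)$ has an extension forcing $\Rc_{e_0,i_0}(H_0) \vee \Rc_{e_1,i_1}(H_1)$.

Let $\Ec_j$ be the set of all $(E,x)$ such that $E \subseteq X$ is non-empty and $j$-admissible, and $x \in W_{e_j}^{Z \oplus (F_j \cup E)}$ by a computation which does not query $F_j \cup E$ above $\max E$. Together with $i_0$ and $i_1$, this is a prediction system on $X$.

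If it is not essential, then $O_j(Y)$ is finite for some $j$ and some infinite $Y \subseteq X$ in $\M$. The condition $(F_0,F_1,Y)$ forces $W_{e_j}^{Z \oplus H_j} \subseteq O_j(Y)$, so we are done.

Suppose that it is essential. By compactness, the class of explained sequences is $\Pi^0_1(\M)$. By Proposition~\ref{prop:null} and (M3), no set explains $A$. Let $C \subseteq X$ be the limit of a convergent subsequence of the sets $\{v \in X : v<y \wedge g(v,y)=1\}$, for $y \in X$. As $C$ does not explain $A$, there are $j<2$ and $(E,x) \in \Ec_j$ with $A(x) \neq i_j$, such that $|E \cap C| \leq 1$ if $j=0$, and $E \subseteq C$ if $j=1$. The set
$$Y=\{y \in X : y>\max E \wedge (\forall v \in E)\ g(v,y)=C(v)\}$$
is infinite by the choice of $C$. It belongs to $\M$, since its definition uses only finitely many bits of $C$. The extension given by Claim~1 forces $x \in W_{e_j}^{Z \oplus H_j}$. This proves Claim~2.

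\smallskip
By Claim~2, $H_0$ and $H_1$ cannot both fail a requirement. So one of them satisfies $\Rc_{e,i}$ for all $e$ and $i$, and is the desired set.
\end{proof}

We can now prove our second main theorem.

\begin{proof}[Proof of Main Theorem~\ref{main2}]
$(1) \to (2)$. This is a case of the join lemma of~\cite{MP}; we give the short argument. We show by induction on the size of a min-homogeneous pattern $p$ that if an infinite set $H$ $f$-avoids $p$, then $f \oplus H$ computes an infinite homogeneous set. This is vacuous for size $1$. Otherwise, let $c$ be the color between the first point of $p$ and all the others. If some $x \in H$ has color $c$ with infinitely many later elements of $H$, then these elements avoid $p$ with its first point removed, and the induction hypothesis applies. If not, every element of $H$ has limit $1-c$ along $H$, and $f \oplus H$ computes an infinite $(1-c)$-clique.

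$(2) \to (3)$ is immediate.

$(3) \to (1)$. Suppose that $p(a,b) \neq p(a,c)$ for some $a<b<c$. The pattern $q$ induced on these three points is $120$, $102$, or non-transitive. Every set avoiding $q$ avoids $p$.

If $q=120$, let $A$ be a $\Delta^0_2$ random set. By the limit lemma, there is a computable stable coloring $f$ with $A_1(f)=A$. Every infinite $f$-homogeneous set is included in $A$ or in its complement. By Theorem~\ref{thm:120}, every computable instance of $\RT^2_2(p)$ has a solution which computes no solution to $f$. So (3) fails. The case $q=102$ follows by exchanging the colors.

If $q$ is non-transitive, argue in the same way with Theorem~\ref{thm:hyp} and a computable stable coloring $f$ for which $A_0(f)$ and $A_1(f)$ are hyperimmune.
\end{proof}

Together with~\cite{LP}, this determines, for each non-constant pattern $p$, the number of successive applications of $\RT^2_2(p)$ needed to solve $\RT^2_2$ in standard models. It is one if $p$ is min-homogeneous, and exactly two if $p$ is any other separable permutation. For the remaining patterns, no number suffices.

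\section{Open questions}\label{sec:questions}

Main Theorem~\ref{main1} gives one proof in $\RCA_0$ for each separable permutation, since Proposition~\ref{prop:cbe} and Theorem~\ref{thm:co} use external induction. Le Hou\'erou and Patey~\cite{LP} also consider the statement $\mathsf{Sep}\mbox{-}\RT^2_2$, in which the avoided permutation depends on the coloring and may have non-standard size. Our argument does not cover it.

\begin{question}
Does $\RCA_0 \vdash \mathsf{Sep}\mbox{-}\RT^2_2 \to \RT^2_2$?
\end{question}

Apart from one application to the given coloring, our proof of $\SRT^2_2$ uses $\SRT^2_2(p)$ only through $\CBE$.

\begin{question}
Is $\CBE$ strictly weaker than $\SRT^2_2$ over $\RCA_0$?
\end{question}

\end{document}
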